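\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\qed{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Toda hierarchy for Laplacian growth\\
in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equivalence between Laplacian growth and the dispersionless Toda
hierarchy is extended from the plane to $\C^n$, for every $n$. The growth
process is the Monge--Amp\`ere version of the Hele-Shaw flow. It is proved
to be equivalent to a particular solution of a Toda hierarchy with two
sets of $n$ commuting Lax functions. The times are moments of the domain
labelled by multi-indices, and the growth law is a consequence of the
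string equation. The solution has a prepotential and obeys closed Hirota
equations, the lowest of which describe hyper-K\"ahler metrics in
dimension $4n$.
\end{abstract}

Laplacian growth is the motion of an interface whose velocity is the
gradient of a harmonic function. The standard example is a drop of water
expanding into oil in a Hele-Shaw cell. In the plane, and without surface
tension, the process is integrable. Mineev-Weinstein, Wiegmann and Zabrodin
\cite{MZ,MWZ,WZ} found that the conformal map onto the oil domain solves
the dispersionless Toda hierarchy, with harmonic moments as the times.
This theory is built on functions of one complex variable. Our purpose is
to show that its main statements hold for any number $n$ of complex
variables.

We consider the {\it external problem}, with the sink at infinity. For
$n>1$ the role of the Laplace equation passes to the homogeneous complex
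Monge--Amp\`ere equation. The oil domain is then foliated by holomorphic
curves, and each curve acts as a Hele-Shaw cell. In K\"ahler geometry such
a process is called Monge--Amp\`ere growth \cite{BL,RWN}. It differs from
the flow driven by the ordinary Laplacian of $\mathbb{R}^{2n}$, about which
we claim nothing. Explicit solutions and some special media are discussed
at the end.

Let the water occupy a bounded domain $D\subset\C^n$ with boundary $\Sigma$,
and let $0\in D$. The medium is described by a K\"ahler potential $U$. It is
real analytic and strictly plurisubharmonic near $\Sigma$, and is continued
smoothly into $D$ in some fixed way. The homogeneous medium is $U=|z|^2$.
We write $U_j=\p U/\p z_j$, $U_{\bar k}=\p U/\p\bar z_k$, sum over repeated
Latin indices, and put
$$
a\cdot b=a_jb_j\,,\qquad
\omega=i\,U_{j\bar k}\,dz_j\wedge d\bar z_k\,,\qquad
\langle X,Y\rangle=U_{j\bar k}X_j\bar Y_k\,.
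$$
Normals and lengths refer to the metric $\re\langle\,,\rangle$.

The conformal map is replaced by a Riemann map of the kind studied by
Lempert and Semmes \cite{Lem,Sem}. We call $\Sigma$ {\it admissible} if there
is a real analytic diffeomorphism $z(\xi)$ from $\{|\xi|\geq1\}$ onto
$\C^n\setminus D$ with the following two properties. First, for $|\xi|=1$,
\beq\label{map}
z(w\xi)=r(\xi)\,\xi\,w+v(\xi,w)\,,\qquad r(\xi)>0\,,
\eeq
where $v$ is bounded and holomorphic in $|w|>1$. Second, the curves
$w\mapsto z(w\xi)$, called {\it leaves}, meet $\Sigma$ orthogonally.
For $n=1$ every analytic Jordan curve around the origin is admissible.
In general, orthogonality means that the boundaries of the leaves are the
characteristics of $\omega|_\Sigma$. A holomorphic curve is determined by
its boundary, so the map is unique. By (\ref{map}), it extends to an
analytic diffeomorphism across the hyperplane at infinity of $\CP^n$.

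The potential $\Phi=\frac12\log|\xi|$ of the flow is harmonic on each leaf
and vanishes on $\Sigma$. The growth problem is to find an analytic family
of admissible interfaces, depending on a time $\tau$, whose normal velocity
is $\p\Phi/\p n$. Since $w\p_wz$ is normal to $\Sigma$, this Darcy law reads
\beq\label{darcy}
2\re\Bigl\langle\frac{\p z}{\p\tau},\,w\frac{\p z}{\p w}\Bigr\rangle=1\,,
\qquad |w|=1\,.
\eeq
For $n=1$ and $U=|z|^2$ it is the Laplacian growth equation of \cite{MZ}.
For $n>1$ it is not evident in advance that such a motion can preserve
admissibility.

It is convenient to label the leaves by their leading coefficients
$\zeta=r(\xi)\xi$. These fill a star-shaped hypersurface $I$, the indicatrix
(cf.\ \cite{BLM}). We put
$$
f_\zeta(w)=z(w\xi)=\zeta w+O(1)\,,\qquad \lambda(\zeta)=f_\zeta(1)\,,
$$
so that $\lambda(w\zeta)=f_\zeta(w)$ for $|w|=1$. A function or a form has
{\it degree} $k$ if the rotation $\zeta\to e^{i\phi}\zeta$ multiplies it by
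$e^{ik\phi}$. The symbols $(g)_+$, $(g)_-$, $(g)_0$, $(g)_{\geq0}$ denote the
parts of $g$ of the indicated degrees. They are the usual truncations of a
Laurent series in $w$. The vector field
$E=\zeta\cdot\p_\zeta-\bar\zeta\cdot\p_{\bar\zeta}$ multiplies each part by
its degree, and $E\lambda=f'_\zeta(1)$ is normal to $\Sigma$.

The planar theory starts from Richardson's conservation of moments
\cite{Rich}. Since \cite{MZ} it has been extended to inhomogeneous media
\cite{Z01}, to the Dirichlet problem \cite{MaWZ} and to several drops
\cite{KMWZ}, always with $n=1$; see \cite{Z26} for a recent account.
In higher dimensions, Ross and Witt Nystr\"om \cite{RWN} proved that the
growth issuing from a submanifold is regular for a short time, and found
a mean value property for a point source. On the algebraic side, Takasaki
\cite{Tak95} introduced formal dispersionless KP hierarchies with a
higher-dimensional phase space. Their Hamiltonians have the same structure
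as half of ours. Toda flows with multi-indices also occur for multivariate
orthogonal polynomials \cite{AM}. To our knowledge, no such hierarchy has
been connected with a growth problem before. We borrow two methods. One is
to encode a hierarchy in a closed two-form \cite{Kri,TT,Tak95}. The other is
to deform Monge--Amp\`ere leaves as solutions of a Riemann--Hilbert problem
\cite{Don,RWN}.

The first task is to find the times.

\begin{theorem}\label{T1}
Let $\Sigma$ be admissible.

{\rm(a)} There is a unique function $V(z)=\sum_{\alpha\neq0}t_\alpha z^\alpha$,
holomorphic near $\bar D$, with the following property. Put $Q=U-V-\bar V$
and $m=(Q_1,\dots,Q_n)$. Then on the boundary of every leaf $m$ contains
only negative powers of $w$:
\beq\label{RH}
m(f_\zeta(w))=p\,w^{-1}+O(w^{-2})\,.
\eeq
The number $t=p\cdot\zeta$ is real and is the same for all leaves.
We call $t$, $t_\alpha$ the moments of $\Sigma$.

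{\rm(b)} The moments are local coordinates. Namely, let $V$ be bounded and
holomorphic in a connected neighbourhood $N$ of $\bar D$. Every pair
$(t',V')$ with $V'(0)=0$ and with $|t'-t|+\sup_N|V'-V|$ small belongs to an
admissible interface, which depends analytically on the pair. It is the only
such interface whose Riemann map is $C^1$-close to that of $\Sigma$.

{\rm(c)} An analytic family of admissible interfaces obeys the Darcy law
(\ref{darcy}) if and only if $dt/d\tau=1$ and all $t_\alpha$ are constant.
In particular, the growth problem has a unique local solution for every
admissible initial interface.
\end{theorem}

\noindent{\it Proof of} (a). We shall repeatedly use a form of Liouville's
theorem:
\beq\label{L}
\mbox{if $g$ is holomorphic near $\bar D$ and $(g(\lambda))_+=0$,
then $g$ is constant.}
\eeq
Indeed, $g|_\Sigma$ extends holomorphically along each leaf. This gives a
bounded real analytic function in the exterior. It coincides with $g$ near
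$\Sigma$, so it is holomorphic throughout, and $g$ extends to a bounded
entire function. Applying (\ref{L}) to the derivatives of the difference of
two functions $V$, we obtain uniqueness.

To construct $V$, let $\pi$ send a point of $\CP^n\setminus D$ to the point
at infinity of its leaf. The fibres of $\pi$ in $\Sigma$ are the
characteristics. Hence $\omega|_\Sigma=\pi^*\beta$, where $\beta$ is a
symplectic form on $\CP^{n-1}$. Put $\omega_e=\pi^*\beta$ in the whole
exterior. (For $n=1$ this form is zero.) We claim that $\omega_e$ is a
non-negative $(1,1)$-form.

Fix a leaf, and let $T$ be the complexified tangent space of $\CP^{n-1}$ at
its point at infinity. Let $T_w\subset T$ be the image under $d\pi$ of the
$(0,1)$-vectors at $f_\zeta(w)$. The kernel of $d\pi$ is a complex line, so
$T=T_w\oplus\overline{T_w}$. Choose locally a section of $I\to\CP^{n-1}$.
A vector $X\in T$ lies in $T_w$ exactly when the derivative of $f_\zeta(w)$
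along $X$ is proportional to $f'_\zeta(w)$. Therefore $T_w$ depends
holomorphically on $w$. For $|w|=1$ it is the image of the $(0,1)$-vectors
tangent to $\Sigma$, on which $\omega$ vanishes. Thus $\beta$ vanishes on
$T_w$ for all $w$, which means that $\omega_e$ has type $(1,1)$. It follows
that $\beta$ pairs $T_w$ with $\overline{T_w}$ non-degenerately for all $w$.
The resulting Hermitian form cannot change its signature, and it is positive
at $|w|=1$. This proves the claim.

Consider the $(1,1)$-current on $\CP^n$ equal to $\omega$ in $D$ and to
$\omega_e$ outside. It is closed, because the two forms have the same
restriction to $\Sigma$. By the $\p\bar\p$-lemma it equals $i\p\bar\p u$ in
$\C^n$, where
\beq\label{u}
u=t\log(1+|z|^2)+\psi
\eeq
with a real number $t$ and a real function $\psi$ on $\CP^n$. The current has
bounded coefficients, so $\psi\in C^1$. Moreover, $\psi$ is analytic outside
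$\bar D$, including at infinity.

Let $W$ solve the Cauchy--Kovalevskaya problem
$$
\Delta W=4\bigl(U_{j\bar j}-(\omega_e)_{j\bar j}\bigr)\,,\qquad
W|_\Sigma=dW|_\Sigma=0
$$
near $\Sigma$, and let $\chi$ be the indicator function of the exterior.
The function $u+\chi W-U$ is harmonic near $\Sigma$ and pluriharmonic in $D$.
Hence it is pluriharmonic near $\bar D$. By Alexander duality
$H^1(D,\mathbb{R})=0$, so after adding a constant to $u$ this function equals
$-V-\bar V$ with $V(0)=0$. Thus $u=Q$ in $D$, while outside $u$ is analytic
up to $\Sigma$ and $Q-u=W$ vanishes on $\Sigma$ together with its gradient.

Since $\omega_e$ annihilates the leaves, we have
$\p_{\bar w}u_j(f_\zeta(w))=u_{j\bar k}\overline{f'_k}=0$. So
$u_j(f_\zeta(w))$ is a holomorphic continuation of $m_j$ to $|w|>1$.
By (\ref{u}), $u_j=O(|z|^{-1})$ and $z_ju_j\to t$ at infinity. This gives
(\ref{RH}) and $p\cdot\zeta=t$. \qed

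In an analytic family of interfaces the moments vary smoothly, with $V$
defined in a fixed neighbourhood of $\bar D$. To see this, note that $W$ is
then jointly analytic in $z$ and the parameters. Let $\eta$ be a fixed
cut-off function equal to $1$ near $\Sigma$. The form
$i\p\bar\p(u+\eta\chi W)$ equals $\omega$ near $\bar D$, so it is jointly
smooth on $\CP^n$. Its cohomology class and its potential are therefore
smooth in the parameters, and they determine $t$ and $V$.

The rest of the theorem, and the hierarchy itself, come from one identity.

\begin{lemma}\label{L1}
Let curves $f_\zeta(w)=\zeta w+O(1)$, holomorphic in $|w|>1$, and a function
$V$ depend smoothly on some parameters. Suppose that
$f_{e^{i\phi}\zeta}(w)=f_\zeta(e^{i\phi}w)$ and that (\ref{RH}) holds.
Let $\delta V$ be the differential of $V$ in the parameters at fixed $z$,
and put $\Gamma=(\delta V)(\lambda)$. Then, on the space of labels $\zeta$
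and parameters,
\beq\label{master}
\Omega\equiv U_{j\bar k}(\lambda)\,d\lambda_j\wedge d\bar\lambda_k
=d\zeta_j\wedge dp_j+d(\Gamma)_{\geq0}-d\,\overline{(\Gamma)_+}\,.
\eeq
The function $t=p\cdot\zeta$ is real, and every real variation satisfies
\beq\label{had}
2\re\langle\delta\lambda,E\lambda\rangle=\delta t+2\re E(\Gamma)_+\,.
\eeq
\end{lemma}

\noindent{\it Proof.} The pull-back of $\p U$ by $\lambda$ is
$m\cdot d\lambda+d(V(\lambda))-\Gamma$. Differentiating, we get
$\Omega=d\lambda_j\wedge dm_j+d\Gamma$. The first term is
$d\zeta_j\wedge dp_j$ plus terms of negative degree. This determines
$(\Omega)_{\geq0}$. The negative part follows from $\bar\Omega=-\Omega$,
and (\ref{master}) is proved. Next, $t=(m\cdot E\lambda)_0$, so
$t-\bar t=(E\,Q(\lambda))_0=0$. Finally, contract (\ref{master}) with $E$
and use $E\zeta=\zeta$, $Ep=-p$, $\iota_E\Gamma=0$. The result is
(\ref{had}). \qed

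Formula (\ref{had}) gives the normal displacement of the interface caused
by any change of the moments. To show that every small change is possible,
we need the linearization of (\ref{RH}).

\begin{lemma}\label{L2}
Let $f=f_\zeta$ be a leaf of an admissible interface. Let
$J(w)=c\zeta w+O(1)$, with $c$ real, be holomorphic in $|w|>1$ and continuous
up to the circle. Suppose that on the circle the vector
$\mu_j=U_{j\bar k}(f)\bar J_k+Q_{jk}(f)J_k$ contains only negative powers,
$\mu=q\,w^{-1}+O(w^{-2})$. If $J\not\equiv0$, then
$$
c\,\re(q\cdot\zeta+ct)>0\,.
$$
\end{lemma}

\noindent{\it Proof.} Put
$h(w)=\frac12\p_\varepsilon^2\,u(f+\varepsilon J)|_{\varepsilon=0}$ for
$|w|>1$. The Laplacian of $u(f+\varepsilon J)$ in $w$ is non-negative and
vanishes at $\varepsilon=0$. Hence $h$ is subharmonic. It is continuous up to
the circle, and by (\ref{u}) it tends to
$\frac12\p_\varepsilon^2\,t\log(1+\varepsilon c)^2|_{\varepsilon=0}=-c^2t$
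at infinity. So its mean over the circle is at least $-c^2t$.

On the circle,
$\frac12\p_\varepsilon^2\,Q(f+\varepsilon J)|_{\varepsilon=0}=\re(\mu\cdot J)$,
and the mean of this function is $c\re(q\cdot\zeta)$. The difference $Q-u$
vanishes on $\Sigma$ with its gradient, and its Levi form is positive along
the leaf. Therefore $\re(\mu\cdot J)-h=\kappa J_\perp^2$, where $\kappa>0$
and $J_\perp$ is the normal component of $J$. Taking means,
$$
c\,\re(q\cdot\zeta+ct)\geq\frac1{2\pi}\int_0^{2\pi}\kappa J_\perp^2\,d\phi\,.
$$
It remains to show that $J=0$ if $J$ is tangent to $\Sigma$ along the circle.

For a vector $a$ tangent to $I$ at $\zeta$, let $J^a$, $\mu^a$, $p^a$ be the
derivatives of $f_\zeta$, $m(f_\zeta)$, $p$ along $a$. The function
$s_a=\mu\cdot J^a-\mu^a\cdot J$ is bounded and holomorphic in $|w|>1$.
On the circle it equals $2i\im\langle J^a,J\rangle$. So it is an imaginary
constant, equal to its value at infinity:
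$$
s_a=q\cdot a-c\,p^a\cdot\zeta=(q+cp)\cdot a\,.
$$
Here we used that $p\cdot\zeta$ is constant on $I$. Being imaginary and
complex linear in $a$, this expression vanishes on the complex tangent space
of $I$. It also vanishes at $a=i\zeta$, because $J^{i\zeta}=iwf'$ and
$J_\perp=0$. These directions span the tangent space, so all $s_a$ vanish.
The vectors $J^a(w)$ span the tangent space of $\Sigma$. Thus $J$ is
characteristic: $J=\varphi\,iwf'$ with $\varphi$ real on the circle.
Since $f'$ has no zeros, $\varphi$ extends holomorphically to $|w|>1$, with
$\varphi(\infty)=-ic$. Hence $\varphi$ is a real constant, and it is zero.
\qed

\noindent{\it Proof of} (b) {\it and} (c). Regard (\ref{RH}) as the equation
$$
\bigl(m(\zeta w+v)\bigr)_{\geq0}=0
$$
for a function $v$ in the Sobolev space $H^1(S^1,\C^n)$ having no positive
powers of $w$. The left-hand side is real analytic in $v$, $\zeta$ and $V$.
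Its differential in $v$ at a leaf of $\Sigma$ is
$$
J\longmapsto\bigl(U_{j\bar k}\bar J_k\bigr)_{\geq0}
+\bigl(Q_{jk}J_k\bigr)_{\geq0}\,.
$$
The first term is a Toeplitz operator with a smooth positive definite
symbol, so it is Fredholm of index zero. The second is a Hankel operator
with a smooth symbol, so it is compact. The kernel is trivial by
Lemma~\ref{L2} with $c=0$. By the implicit function theorem and the
compactness of $I$, there is a locally unique solution $f_\zeta$ for all
$\zeta$ near $I$ and all $V'$ near $V$. It is analytic in these data, and by
uniqueness it is equivariant under rotations.

The derivative of $f_\zeta$ under dilation of $\zeta$ satisfies the hypothesis
of Lemma~\ref{L2} with $c=1$, and $q\cdot\zeta+t$ is the corresponding
derivative of $p\cdot\zeta$. So $p\cdot\zeta$ is strictly increasing along
rays. Its level set $p\cdot\zeta=t'$ is therefore an analytic radial graph
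$\zeta=r(\xi)\xi$ close to $I$. Put $z(w\xi)=f_{r(\xi)\xi}(w)$. This map is
analytic on the sphere, jointly with the parameters, and is continued from
there by Laurent series. It is thus analytic and $C^1$-close to the original
map on the compact exterior of the ball in $\CP^n$. Hence it is a
diffeomorphism onto the exterior of a new interface. Orthogonality is
(\ref{had}) with $\delta t=\Gamma=0$, and the moments are $(t',V')$ by
construction. The leaves of any nearby interface with these moments solve
the same equation, which gives uniqueness.

Finally, by (\ref{had}) the Darcy law says that
$\dot t+2\re E(\dot V(\lambda))_+=1$, the dot being $d/d\tau$. Separating
degrees, we obtain $\dot t=1$ and $(\dot V(\lambda))_+=0$. By (\ref{L}), the
latter means $\dot V=0$. The last assertion of (c) now follows from (b). \qed

In the homogeneous medium the $t_\alpha$ are harmonic moments in the literal
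sense. The function $|z|^2-u$ equals $V+\bar V$ in $D$, and outside its
Laplacian is $4\sigma$, where $\sigma=n-(\omega_e)_{j\bar j}$. Green's formula,
applied with $\p^\alpha$ of the Newton kernel, gives
\beq\label{mom}
t_\alpha=-\frac{(n+|\alpha|-2)!}{\pi^n\,\alpha!}\,\lim_{R\to\infty}
\int_{z\notin D,\ |z|<R}
\frac{\bar z^\alpha}{|z|^{2n-2+2|\alpha|}}\;\sigma\,d^{2n}z\,.
\eeq
On the sphere $|z|=R$ the term $|z|^2$ drops out by symmetry, and $u$
contributes $O(R^{-1}\log R)$. For $n=1$ we have $\sigma=1$, and (\ref{mom})
is the definition of the times in \cite{MZ}.

The function $u$ also explains the relation to \cite{BL,RWN}. Outside $D$ it
solves $(\p\bar\p u)^n=0$, and the leaves form its Monge--Amp\`ere foliation
\cite{BK}. Suppose that $Q$ is defined on all of $\C^n$ and $u\leq Q$. Then the
maximum principle on the leaves shows that $u$ is the largest
plurisubharmonic minorant of $Q$ growing at most as $t\log|z|^2+O(1)$.
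Orthogonality is forced at any regular free boundary of this kind, because
the Levi form of $Q-u$ there involves only the complex normal direction.

We now let the moments vary. By Theorem~\ref{T1}, $\lambda$ is a function of
$t_\alpha,\bar t_\alpha$ and of a point $\zeta$ of a shell around $I$.
The shell is the phase space, and the physical time $t=p\cdot\zeta$ is a
function on it. Introduce the mean of $Q$ over the boundary of a leaf,
$$
K(\zeta,\bar\zeta;t_\alpha,\bar t_\alpha)=\bigl(Q(\lambda)\bigr)_0\,.
$$
Since $d(Q(\lambda))=2\re(m\cdot d\lambda-\Gamma)$, we have
\beq\label{K}
\frac{\p K}{\p\zeta_j}=p_j\,,\qquad
\frac{\p K}{\p t_\alpha}=-(\lambda^\alpha)_0\,.
\eeq
The map $\zeta\mapsto\lambda$ is a local diffeomorphism, by (\ref{had}) and
because $t$ increases along rays. So at fixed moments
$\Omega=d\zeta_j\wedge dp_j=K_{j\bar k}\,d\zeta_j\wedge d\bar\zeta_k$ is
non-degenerate. We may thus use $\zeta,p$ in place of $\zeta,\bar\zeta$ as
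independent variables, and define
\beq\label{PB}
\{g,h\}=\frac{\p g}{\p\zeta_j}\frac{\p h}{\p p_j}
-\frac{\p g}{\p p_j}\frac{\p h}{\p\zeta_j}\,.
\eeq
In these variables $E=\zeta\cdot\p_\zeta-p\cdot\p_p$, so $\{g,t\}=Eg$.
Let $\p_\alpha$, $\bar\p_\alpha$ be the derivatives in $t_\alpha$,
$\bar t_\alpha$ at fixed $\zeta,p$. Upper indices denote inverse matrices:
$U_{l\bar k}U^{\bar kj}=\delta_{lj}$.

\begin{theorem}\label{T2}
Each of the $2n$ functions $L=\lambda_j,\ \bar\lambda_j$ satisfies the
Lax--Sato equations
\beq\label{lax}
\p_\alpha L=\{H_\alpha,L\}\,,\qquad
\bar\p_\alpha L=-\{\tilde H_\alpha,L\}\,,
\eeq
$$
H_\alpha=(\lambda^\alpha)_{\geq0}\,,\qquad
\tilde H_\alpha=(\bar\lambda^\alpha)_-\,,
$$
together with the relations
$\{\lambda_j,\lambda_k\}=\{\bar\lambda_j,\bar\lambda_k\}=0$ and the string
equation
\beq\label{string}
\{\lambda_j,\bar\lambda_k\}=U^{\bar kj}(\lambda)\,.
\eeq
In the homogeneous medium this is
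$\{\lambda_j,\bar\lambda_k\}=\delta_{jk}$.

Conversely, take an analytic solution of these equations with
$\lambda=\zeta+(\mbox{degree}\leq0)$ and $\bar\lambda$ its complex conjugate,
on a shell where $p=\p K/\p\zeta$ for a real function $K$ of degree zero with
$\det K_{j\bar k}\neq0$. Suppose that the level sets of $t=p\cdot\zeta$ are
radial graphs, and that the corresponding maps (\ref{map}) are
diffeomorphisms onto exteriors of domains containing the origin. Then the
interfaces are admissible, they obey the Darcy law with $\tau=t$, and their
moments are $t$, $t_\alpha$ up to additive constants.
\end{theorem}

\noindent{\it Proof.} With $\Gamma=\sum\lambda^\alpha dt_\alpha$, identity
(\ref{master}) becomes
\beq\label{whitham}
U_{j\bar k}\,d\lambda_j\wedge d\bar\lambda_k=d\zeta_j\wedge dp_j
+\sum_\alpha\bigl(dH_\alpha\wedge dt_\alpha
-d\tilde H_\alpha\wedge d\bar t_\alpha\bigr)\,.
\eeq
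At fixed moments it says that $\lambda$ is symplectic, which gives all the
bracket relations. There is a unique complex vector field $Y$ on the shell
such that $\p_\alpha+Y$ annihilates $\lambda$ and $\bar\lambda$. Contract
(\ref{whitham}) with $\p_\alpha+Y$ and collect the coefficients of $d\zeta$
and $dp$. We find $Y\zeta=\p H_\alpha/\p p$ and $Yp=-\p H_\alpha/\p\zeta$.
So $Y=-\{H_\alpha,\cdot\}$, which is the first equation (\ref{lax}).
The second is obtained in the same way.

For the converse, the bracket relations give $\Omega=d\zeta_j\wedge dp_j$,
and so $\iota_E\Omega=dt$, at fixed times. By (\ref{lax}),
$$
\Omega(E,\p_\alpha)=\{H_\alpha,t\}=E(\lambda^\alpha)_+\,,\qquad
\Omega(E,\bar\p_\alpha)=-E(\bar\lambda^\alpha)_-\,.
$$
Hence (\ref{had}) holds with $\Gamma=\sum\lambda^\alpha dt_\alpha$.
Variations at fixed $t_\alpha$ give orthogonality and the Darcy law.
By Theorem~\ref{T1}(a) the interfaces have moments $(t',V')$, and (\ref{had})
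holds for these as well. Comparing the two formulas and using (\ref{L}), we
get $dt'=dt$ and $\delta V'=\sum z^\alpha dt_\alpha$. \qed

Equations (\ref{lax}) form a hierarchy regardless of the string equation.
Let $\lambda_j=\zeta_j+(\mbox{degree}\leq0)$ be any formal series in
involution, and let $\bar\lambda_j$ be independent series of degree
$\geq-1$, also in involution. The bracket preserves degrees, so the terms of
degree $\geq0$ and those of degree $<0$ form two subalgebras. Truncating
$\{\lambda^\alpha,\lambda^\gamma\}=\{\bar\lambda^\alpha,\bar\lambda^\gamma\}=0$
and using (\ref{lax}), one obtains
$$
\p_\alpha H_\gamma-\p_\gamma H_\alpha=\{H_\alpha,H_\gamma\}\,,\qquad
\bar\p_\alpha\tilde H_\gamma-\bar\p_\gamma\tilde H_\alpha
=-\{\tilde H_\alpha,\tilde H_\gamma\}\,.
$$
Also, $\p_\alpha\tilde H_\gamma$ and $\bar\p_\gamma H_\alpha$ are the negative
and the non-negative parts of $\{H_\alpha,\tilde H_\gamma\}$. These are the
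zero curvature conditions, so the flows commute. The constraint
(\ref{string}) selects the solution that describes growth. The functions
$m_j+V_j(\lambda)$ are its Orlov--Shulman functions.

For $n=1$ put $\zeta=rw$, so that $p=t/\zeta$ and (\ref{PB}) is the usual
bracket in $\log w$ and $t$. By (\ref{K}),
\beq\label{leg}
d(K-t\log r^2)=-\log r^2\,dt-2\re\sum_k(\lambda^k)_0\,dt_k\,,
\eeq
whence $\p_{t_k}\log r^2=\p_t(\lambda^k)_0$. Passing from fixed $\zeta$ to
fixed $w$ therefore replaces the Hamiltonians by
$(\lambda^k)_++\frac12(\lambda^k)_0$ and
$(\bar\lambda^k)_-+\frac12(\bar\lambda^k)_0$. This recovers Theorem~1
of \cite{MZ}.

The second theorem of \cite{MZ} concerns the moments of the interior.
We define them by
$$
C_{-\alpha}=\int_Dz^\alpha\,\frac{\omega^n}{2^nn!}\,.
$$
For $U=|z|^2$ the measure here is the Lebesgue measure.

\begin{theorem}\label{T3}
Near every admissible interface there is a real function
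$F(t,t_\alpha,\bar t_\alpha)$ such that
\beq\label{F}
C_{-\alpha}=\pi^n\frac{\p F}{\p t_\alpha}\,,\qquad
\frac{\p^2F}{\p t\,\p t_\alpha}=\frac1{(2\pi)^{n-1}}
\int_{\CP^{n-1}}(\lambda^\alpha)_0\,\frac{\beta^{n-1}}{(n-1)!}\,.
\eeq
\end{theorem}

\noindent{\it Proof.} The variation of $\int_Dg\,\omega^n/n!$ is the integral
of $g\,\iota_{\delta\lambda}\omega\wedge\omega^{n-1}/(n-1)!$ over $\Sigma$.
Here $\omega|_\Sigma=\pi^*\beta$ and
$\omega(\delta\lambda,iE\lambda)=2\re\langle\delta\lambda,E\lambda\rangle$.
Integrating first over the circles and using (\ref{had}), we get
\beq\label{var}
\delta\int_Dg\,\frac{\omega^n}{n!}=2\pi\int_{\CP^{n-1}}
\Bigl(g(\lambda)\bigl[\delta t+2\re E(\Gamma)_+\bigr]\Bigr)_0\,
\frac{\beta^{n-1}}{(n-1)!}\,.
\eeq
We must show that the one-form $\delta V\mapsto2\re\int_D\delta V\,\omega^n$ is
closed at fixed $t$. Let $g,h$ be holomorphic, and let $g_k,h_k$ be the parts
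of degree $k$ of $g(\lambda),h(\lambda)$. By (\ref{var}), the derivative of
$2\re\int_Dg\,\omega^n$ in the direction $\delta V=h$ is a constant multiple of
$$
\re\int_{\CP^{n-1}}\sum_{k>0}k\,\bigl(\bar g_kh_k+g_{-k}h_k\bigr)\,\beta^{n-1}\,.
$$
The first term is symmetric in $g,h$. Antisymmetrizing the second gives
$\sum_{k\in\mathbb{Z}}kg_{-k}h_k=\frac1{2\pi i}\oint g\,dh$, the integral being
over the boundary of a leaf. In the plane this integral is zero. For $n>1$ it
need not be, but its average over the leaves is proportional to
$$
\int_\Sigma g\,dh\wedge\omega^{n-1}=\int_Ddg\wedge dh\wedge\omega^{n-1}=0\,,
$$
because the last form has type $(n+1,n-1)$. The Poincar\'e lemma now gives
$F$. The second formula (\ref{F}) is (\ref{var}) with $\Gamma=0$. \qed

The second formula (\ref{F}) shows that $\p_tF$ sees only averages over the
leaves. The function that retains the whole map is $K$, and it is $K$ that
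obeys the Hirota equations. In the variables $\zeta,\bar\zeta$ the bracket is
$\{g,h\}=K^{\bar kj}(g_jh_{\bar k}-g_{\bar k}h_j)$. For small $a\in\C^n$ put
$$
{\cal D}(a)=\sum_{\alpha\neq0}\frac{(|\alpha|-1)!}{\alpha!}\,a^\alpha
\frac{\p}{\p t_\alpha}\,,\qquad
\nabla(a)={\cal D}(a)-\bigl({\cal D}(a)K\bigr)_{\bar k}\,K^{\bar kj}
\frac{\p}{\p\zeta_j}\,,
$$
$$
A(a)=(a\cdot\zeta)\,e^{-{\cal D}(a)K}\,.
$$
The time derivatives here are taken at fixed $\zeta,\bar\zeta$. The operator
${\cal D}(a)$ corresponds to the variation $\delta V=-\log(1-a\cdot z)$.

\begin{theorem}\label{T4}
The Riemann map is determined by $K$: for small $a$ with $a\cdot\zeta\neq0$,
the only root of $a\cdot f_\zeta(w)=1$ in $|w|\geq1$ is $w=1/A(a)$.
The function $K$ satisfies the closed system
\beq\label{hirota}
(B-A)\,\nabla(a)B=\{A,B\}\,,\qquad
(1-\bar AB)\,\overline{\nabla(a)}\,B=B\,\{B,\bar A\}\,,
\eeq
where $A=A(a)$, $B=A(b)$, and $a,b$ are arbitrary small vectors.
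\end{theorem}

\noindent{\it Proof.} For small $a$ the function $1-a\cdot f_\zeta(w)$ is close
to $1$ on the circle and has a simple pole at infinity. So it has exactly one
zero outside, and equals $(1-Aw)G(w)$ for some number $A$. Here $G$ is
holomorphic and has no zeros in $|w|\geq1$, and $G(\infty)=a\cdot\zeta/A$.
Taking logarithms,
$$
\bigl(\log(1-a\cdot\lambda)\bigr)_+=\log(1-A)\,,\qquad
\bigl(\log(1-a\cdot\lambda)\bigr)_0=\log\frac{a\cdot\zeta}A\,.
$$
By (\ref{K}) the last expression is ${\cal D}(a)K$. Thus $A=A(a)$, which
proves the first assertion.

Let $\nabla_\alpha=\p/\p t_\alpha-K_{\alpha\bar k}K^{\bar kj}\p/\p\zeta_j$, where
$K_\alpha=\p K/\p t_\alpha$. The chain rule gives
$\nabla_\alpha=\p_\alpha+\{K_\alpha,\cdot\}$ and
$\overline{\nabla_\alpha}=\bar\p_\alpha$. So (\ref{lax}) and (\ref{K}) yield
$\nabla_\alpha\lambda=\{(\lambda^\alpha)_+,\lambda\}$ and
$\overline{\nabla_\alpha}\lambda=-\{(\bar\lambda^\alpha)_-,\lambda\}$.
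Summing over $\alpha$, we find for $g=1-b\cdot\lambda$
$$
(1-A)\,\nabla(a)g=\{A,g\}\,,\qquad
(1-\bar A)\,\overline{\nabla(a)}\,g=\{g,\bar A\}\,.
$$
Substitute $g=(1-B)G$, where $G$ has only degrees $\leq0$. Both identities
continue along the leaf to $|w|>1$, a term of degree $k$ being multiplied
by $w^k$. At $w=1/B$ the terms containing the factor $1-Bw$ disappear, while
$G\neq0$. What remains is
$$
(1-Aw)\,w\,\nabla(a)B=w^2\{A,B\}\,,\qquad
(1-\bar A/w)\,w\,\overline{\nabla(a)}\,B=\{B,\bar A\}\,.
$$
At $w=1/B$ these are equations (\ref{hirota}). The case $b\cdot\zeta=0$
follows by continuity. \qed

For $n=1$, by (\ref{leg}) we can normalize $F$ so that
$\p_tF=t\log r^2-K$. Then $A(1/x)=w/w(x)$, where $w(x)$ is the inverse
conformal map. The first equation (\ref{hirota}) becomes
$$
\p_t\Bigl[{\cal D}(1/x){\cal D}(1/y)F+{\cal D}(1/x)\p_tF
-\log\Bigl(1-\frac{w(y)}{w(x)}\Bigr)\Bigr]=0\,,
$$
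the $t$-derivative of the logarithm of the Hirota equation in \cite{MZ}.

For general $n$ the lowest equations have a geometric meaning. Vary only the
moments $s_j$ that multiply the linear monomials $z_j$. By (\ref{K}),
the form (\ref{whitham}), rotated by $w$, is
$$
\Omega(w)=w\,d\zeta_j\wedge ds_j+\p\bar\p K
-w^{-1}d\bar\zeta_j\wedge d\bar s_j\,,
$$
where $\p\bar\p$ acts on $\zeta$ and $s$. For $|w|=1$ it is pulled back from
$\C^n$, so $\Omega(w)^{n+1}=0$ for all $w$. This is the first heavenly system
in real dimension $4n$ \cite{Tak89}. Thus $K$ is the potential of a
hyper-K\"ahler metric of split signature, with a circle action that rotates
the spectral parameter. The Boyer--Finley equation of the planar theory is
the case $n=1$.

We turn to examples. In the homogeneous medium the unit sphere is admissible,
with $t=1$ and $V=0$. Theorem~\ref{T1} gives a solution for every small $V$.
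If $V$ is a polynomial of degree $d$, then (\ref{RH}) shows that the leaves
are Laurent polynomials with powers from $w$ down to $w^{1-d}$. For a
homogeneous $V$ of degree $d\geq2$, with gradient $V'$, the solution is
$$
f_\zeta(w)=\zeta w+\overline{V'(\zeta)}\,w^{1-d}\,.
$$
Indeed, the term $V'(\zeta)w^{d-1}$ cancels in $m=\bar f-V'(f)$, and all
other powers are negative. One finds
$$
K=|\zeta|^2-|V'(\zeta)|^2\,,\qquad t=|\zeta|^2-(d-1)\,|V'(\zeta)|^2\,.
$$
The interface is the image of a level set of $t$ under
$\zeta\mapsto\zeta+\overline{V'(\zeta)}$. For $n=1$ these are ellipses and
hypotrochoids. For $V=\varepsilon z_1z_2z_3$ a generic leaf lies in no complex
line, so the solution is not a family of planar ones.

Other choices of $U$ cover other problems. For $n=1$ and $U=|z|^{2/\ell}$,
equation (\ref{string}) is
$\{\lambda,\bar\lambda\}=\ell^2(\lambda\bar\lambda)^{(\ell-1)/\ell}$, the string
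equation for the wedge in \cite{MZ}. For $n>1$ and a given medium,
admissible interfaces are special, since they depend on one holomorphic
function and one number. However, every strongly convex domain with real
analytic boundary is admissible in some medium. By Lempert's theory
(\cite{Lem}, see also \cite{BLM}), its exterior has an analytic
parametrization of the form (\ref{map}) for which $P=\log|\xi|^2$ is
plurisubharmonic in $z$, with Levi form of rank $n-1$. Take $U=e^P$.
On $\Sigma$ we then have
$2\re\langle E\lambda,X\rangle=dP(X)$, so the leaves are orthogonal to
$\Sigma$. Theorems \ref{T1}--\ref{T4} therefore embed the pluricomplex Green
function of any such domain into a solution of the hierarchy.

As in the plane, these results are local in the moments. They apply as long
as the Riemann map remains a diffeomorphism, and they do not describe the
singularities at which this fails.

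\end{document}
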